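\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage[plainpages=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}[theo]{Problem}
\newtheorem{ques}[theo]{Question}

\title{On the complexity of finding disjoint perfect matchings in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Four Color Theorem, a planar cubic graph has two disjoint perfect matchings if and only if it is bridgeless. For planar graphs that are not regular, the complexity of deciding whether two such matchings exist has remained open, even for maximum degree~$3$. We settle this question by proving that the problem is NP-complete. Equivalently, it is NP-complete to decide whether a planar subcubic graph has a $2$-factor without odd cycles. More generally, for every $k\geq 2$ we show that deciding the existence of $k$ pairwise disjoint perfect matchings is NP-complete for planar graphs in which every degree is $k$ or $k+1$. For $k\leq 5$ the graphs can be taken to be simple, and no larger value of $k$ is possible in simple planar graphs. Finally, we prove NP-completeness for planar $r$-regular graphs whenever $r\geq k+2$, and for planar triangulations when $k=2$.
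\end{abstract}

\section{Introduction}

All graphs in this paper are finite and loopless. Parallel edges are allowed unless the graph is said to be simple, and two matchings are \emph{disjoint} if they share no edge. For $X\subseteq V(G)$, we write $\partial_G(X)$ for the set of edges joining $X$ to $V(G)\setminus X$. We are concerned with the following question.

\begin{quote}
\emph{For a fixed integer $k\geq 2$, can one decide in polynomial time whether a planar graph has $k$ pairwise disjoint perfect matchings?}
\end{quote}

Without planarity the situation is well understood. A bipartite graph has $k$ pairwise disjoint perfect matchings if and only if it has a $k$-factor, which can be tested in polynomial time. In general the problem is NP-complete, since a $(k+1)$-regular graph has $k$ pairwise disjoint perfect matchings exactly when it is $(k+1)$-edge-colorable; see Holyer~\cite{Holyer} and Leven and Galil~\cite{LevenGalil}.

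This argument gives no hardness result for planar graphs. By the Four Color Theorem, every bridgeless planar cubic graph is $3$-edge-colorable, and Seymour proposed the following extension.

\begin{con}[Seymour, see~\cite{CES}]\label{con:Seymour}
A planar $r$-regular graph $G$ is $r$-edge-colorable if and only if $|\partial_G(X)|\geq r$ for every $X\subseteq V(G)$ of odd cardinality.
\end{con}

Conjecture~\ref{con:Seymour} was proved for $r\leq 8$ in a series of works~\cite{Guenin,DKK,CEKS,CES}, and a proof for all $r$ is given in the recent preprint~\cite{PlanarSeymour}. Its cut condition can be checked in polynomial time~\cite{PadbergRao}. Hence our question has a positive answer for planar graphs of maximum degree at most $k$, and for planar $(k+1)$-regular graphs.

It is natural to expect that planarity still helps when the degrees $k$ and $k+1$ occur together. For $k=2$ this can be phrased in terms of $2$-factors. Call a $2$-factor \emph{even} if all its cycles have even length. A graph has two disjoint perfect matchings if and only if it has an even $2$-factor.

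The complexity of finding $2$-factors with prescribed cycle lengths in general graphs was studied by Hell, Kirkpatrick, Kratochv\'{\i}l and K\v{r}\'{\i}\v{z}~\cite{HKKK}. The work closest to ours is that of H\"orsch, Kir\'aly, Mendoza-Cadena, Pap, Szab\'o and Yamaguchi~\cite{OddEven} on parity conditions. They show that finding a $2$-factor with only \emph{odd} cycles is NP-hard in planar subcubic graphs, and they point out that the even case is open.

\begin{ques}[see~\cite{OddEven}]\label{ques:main}
What is the complexity of deciding whether a planar graph has an even $2$-factor? What if the graph is subcubic, that is, of maximum degree at most $3$?
\end{ques}

We answer both parts of Question~\ref{ques:main}, and then the initial question for every $k$. Our main results are the next two theorems.

\begin{theo}\label{theo:subcubic}
It is NP-complete to decide whether a simple planar subcubic graph has an even $2$-factor or, equivalently, two disjoint perfect matchings.
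\end{theo}

\begin{theo}\label{theo:general}
Let $k\geq 2$ be an integer. It is NP-complete to decide whether a planar graph in which every vertex has degree $k$ or $k+1$ has $k$ pairwise disjoint perfect matchings. If $k\leq 5$, then this remains true for simple graphs.
\end{theo}

The bound $k\leq 5$ cannot be improved, since every simple planar graph has a vertex of degree at most $5$. By the results quoted above, neither of the two degrees can be omitted unless $\mathrm{P}=\mathrm{NP}$.

In Section~\ref{sec:covers} we introduce an auxiliary problem on edge covers with forbidden pairs. In Section~\ref{sec:subcubic} we replace the vertices and edges of its instances by cycles. This produces a cubic graph in which every violated constraint appears as a short cycle of a $2$-factor, and Theorem~\ref{theo:subcubic} follows by a suitable subdivision. Theorem~\ref{theo:general} is proved in Section~\ref{sec:general}. Section~\ref{sec:regular} treats regular graphs and triangulations, and Section~\ref{sec:conclusion} contains some consequences and open problems.

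\section{Edge covers with forbidden pairs}\label{sec:covers}

A \emph{planar formula} is a Boolean formula in conjunctive normal form, with at most three literals per clause, together with a plane drawing of its variable--clause incidence graph. It is \emph{separated} if, around every variable, the edges representing its positive occurrences are consecutive. We reduce from the following problem.

\begin{theo}[Lichtenstein~\cite{Lichtenstein}, see also de Berg and Khosravi~\cite{BergKhosravi}]\label{theo:SAT}
It is NP-complete to decide whether a separated planar formula is satisfiable.
\end{theo}

We assume that every clause has exactly three literals. This is achieved by repeating a literal and doubling the corresponding edge of the drawing, which keeps the formula separated.

A \emph{linked graph} is a plane graph $B$ together with finitely many pairwise disjoint curves, called \emph{links}. Each link joins interior points of two distinct edges of $B$ and is otherwise disjoint from $B$. Every edge of $B$ has two sides, and a side is \emph{free} if no link arrives at it. A set $A\subseteq E(B)$ is \emph{admissible} if no link joins two edges of $A$. It is an \emph{edge cover} if every vertex of $B$ is incident with an edge of $A$.

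Matching problems with forbidden pairs of edges are known to be NP-hard in general graphs~\cite{DPSW}. We need a planar version which also separates perfect matchings from edge covers.

\begin{lem}\label{lem:linked}
Given a separated planar formula $\varphi$, one can construct in polynomial time a linked graph $B$ of minimum degree at least $2$ and a perfect matching $P$ of $B$ such that
\begin{itemize}
\item[$(i)$] every edge of $P$ has a free side,
\item[$(ii)$] if $\varphi$ is satisfiable, then $B$ has an admissible perfect matching,
\item[$(iii)$] if $B$ has an admissible edge cover, then $\varphi$ is satisfiable.
\end{itemize}
\end{lem}

\begin{proof}
We modify the drawing of $\varphi$. Replace every variable $x$ by two vertices joined by two parallel edges $e_x$ and $e_{\bar x}$.

Replace every clause $\ell_1\vee\ell_2\vee\ell_3$ by a plane copy of $K_4$. Let $f_1,f_2,f_3$ be the edges of its outer triangle, and call the other three edges \emph{spokes}. Join two of the spokes by a link drawn in their common face. For $i\in\{1,2,3\}$, turn the edge of the incidence graph that represents $\ell_i$ into a link from $f_i$ to $e_{\bar\ell_i}$, where $\bar\ell_i$ is the negation of $\ell_i$.

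Since $\varphi$ is separated, the links at a variable $x$ can be attached to the outer sides of $e_x$ and $e_{\bar x}$ without crossings. We obtain a linked graph $B$ in which every vertex has degree $2$ or $3$.

Let $P$ consist of the edge $e_x$ for every variable $x$ and, in every copy of $K_4$, the spoke without a link together with the outer edge disjoint from it. The inner side of $e_x$ is free, and so is the inner side of every outer edge of a $K_4$. This proves $(i)$.

Suppose that $\varphi$ has a satisfying assignment. Take the edge $e_\ell$ for every true literal $\ell$. In every clause choose one index $i$ for which $\ell_i$ is true, and take $f_i$ together with the spoke disjoint from it. These edges form a perfect matching of $B$. It contains only one spoke of each $K_4$, and whenever it contains $f_i$ it does not contain $e_{\bar\ell_i}$. Hence it is admissible, which proves $(ii)$.

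Finally, let $A$ be an admissible edge cover. Declare $x$ to be true if and only if $e_x\in A$. As $A$ contains at least one of $e_x$ and $e_{\bar x}$, we have $e_\ell\in A$ for every true literal $\ell$. Consider a clause $\ell_1\vee\ell_2\vee\ell_3$. One of its two linked spokes is not in $A$, so the outer end of that spoke is covered by some $f_i\in A$. Then $e_{\bar\ell_i}\notin A$. Thus $\bar\ell_i$ is false and the clause is satisfied. This proves $(iii)$.
\end{proof}

The matching $P$ need not be admissible. It only serves to keep the construction of Section~\ref{sec:general} planar.

\section{The subcubic case: \texorpdfstring{$k=2$}{k=2}}\label{sec:subcubic}

In this section we prove Theorem~\ref{theo:subcubic}. From now on, $\varphi$ is a separated planar formula, and $B$ and $P$ are as in Lemma~\ref{lem:linked}. We transform $B$ into a plane graph $H$ in three steps.

\begin{enumerate}
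\item Replace every vertex $v$ of degree $d$ by a cycle $C_v$ of length $2d$ that bounds a small disc. The edges of $C_v$ are alternately called \emph{ports} and \emph{corners}. The $d$ ports correspond to the edges incident with $v$, in their cyclic order.
\item Replace every edge $e=uv$ by two disjoint edges, one along each side of $e$, which join the ends of the port of $e$ in $C_u$ to the ends of the port of $e$ in $C_v$. These are the \emph{rails} of $e$.
\item Let a link join the edges $e$ and $f$. At the place where it meets a rail of $e$, subdivide that rail by four consecutive vertices $a_1,a_2,a_3,a_4$. Subdivide the rail of $f$ in the same way by $b_1,b_2,b_3,b_4$, numbered so that the link can be replaced by four non-crossing edges $a_1b_1,\ldots,a_4b_4$. Add these four edges, which we call the \emph{rungs} of the link. Do this for every link.
\end{enumerate}

We keep the name rail for a subdivided rail. It is a path with $4j+1$ edges, where $j$ is the number of links arriving at the corresponding side.

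For $e\in E(B)$, the two ports and the two rails of $e$ form a facial cycle $Z_e$ of even length. Since both rails have odd length, the two perfect matchings of $Z_e$ are as follows.
\begin{itemize}
\item The matching $K_e^0$ consists of both ports of $e$ and, for every link at $e$, the edges $a_1a_2$ and $a_3a_4$. Here $a_1,\ldots,a_4$ denote the vertices of that link on $Z_e$.
\item The matching $K_e^1$ consists of all other edges of the two rails. In particular, it contains $a_2a_3$ for every link at $e$.
\end{itemize}
Let $R$ be the set of all corners and rungs.

\begin{lem}\label{lem:H}
The graph $H$ is simple, cubic and bipartite. The cycles $Z_e$ form a $2$-factor of $H$, and its complement is the perfect matching $R$.
\end{lem}

\begin{proof}
Every vertex of $H$ lies on exactly one cycle $Z_e$ and is incident with exactly one edge of $R$. Every $Z_e$ has length at least $4$. Moreover, every edge of $R$ joins two different cycles $Z_e$, since $B$ has minimum degree at least $2$ and every link joins two distinct edges. It remains to show that $H$ is bipartite, and for this it suffices to check that all facial walks have even length.

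This is clear for the faces bounded by the cycles $C_v$ and $Z_e$, and for the three quadrangles between the rungs of each link. Every edge of a matching $K_e^0$ has faces of these types on both of its sides. Hence all other facial walks lie in the union of the two matchings $R$ and $\bigcup_e K_e^1$. A union of two matchings is bipartite, so these walks have even length as well.
\end{proof}

By Lemma~\ref{lem:H}, the $2$-factors of $H$ that contain $R$ are precisely those with edge set
\[
F_A=R\cup\bigcup_{e\in A}K_e^1\cup\bigcup_{e\notin A}K_e^0,\qquad\text{where } A\subseteq E(B).
\]

Next, we \emph{mark} some edges of $R$.
\begin{itemize}
\item For every link, mark the two rungs $a_1b_1$ and $a_2b_2$.
\item For every $e=uv\in P$, choose a rail of $e$ on a free side. This rail is a single edge. Mark the corner of $C_u$ and the corner of $C_v$ that are adjacent to it.
\end{itemize}
Since $P$ is a perfect matching, every cycle $C_v$ contains exactly one marked edge. Figure~\ref{fig:link} shows the behavior of $F_A$ at a link.

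\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.68cm,y=1.1cm,font=\footnotesize]
\foreach \s in {0,6.5,13}{
  \draw[gray] (\s,1) -- (\s+5,1);
  \draw[gray] (\s,0) -- (\s+5,0);
  \foreach \i in {1,2,3,4}{
    \draw[line width=1.6pt] (\s+\i,0) -- (\s+\i,1);
    \fill (\s+\i,1) circle (2pt) node[above] {$a_{\i}$};
    \fill (\s+\i,0) circle (2pt) node[below] {$b_{\i}$};
  }
  \node at (\s+0.72,0.5) {$*$};
  \node at (\s+1.72,0.5) {$*$};
}
\draw[line width=1.6pt] (1,1)--(2,1) (3,1)--(4,1) (1,0)--(2,0) (3,0)--(4,0);
\draw[line width=1.6pt] (6.5,1)--(7.5,1) (8.5,1)--(9.5,1) (10.5,1)--(11.5,1)
  (7.5,0)--(8.5,0) (9.5,0)--(10.5,0);
\draw[line width=1.6pt] (13,1)--(14,1) (15,1)--(16,1) (17,1)--(18,1)
  (13,0)--(14,0) (15,0)--(16,0) (17,0)--(18,0);
\node at (2.5,-0.85) {$e,f\notin A$};
\node at (9,-0.85) {$e\in A$, $f\notin A$};
\node at (15.5,-0.85) {$e,f\in A$};
\end{tikzpicture}
\caption{A link between a rail of $e$ (top) and a rail of $f$ (bottom). The edges of $F_A$ are bold, and the two marked rungs carry a star.}
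\label{fig:link}
\end{figure}

\begin{lem}\label{lem:marks}
Let $A\subseteq E(B)$.
\begin{itemize}
\item[$(i)$] If $A$ is not an admissible edge cover, then some cycle of $F_A$ contains exactly one marked edge.
\item[$(ii)$] If $A$ is an admissible perfect matching, then every cycle of $F_A$ contains an even number of marked edges.
\end{itemize}
\end{lem}

\begin{proof}
$(i)$ If $A$ does not cover a vertex $v$, then all ports of $C_v$ belong to $F_A$, and so $C_v$ is a cycle of $F_A$. If a link joins two edges of $A$, then $a_2a_3b_3b_2a_2$ is a cycle of $F_A$. In both cases the cycle contains exactly one marked edge.

$(ii)$ We partition the marked edges into pairs, each of which lies on one cycle of $F_A$.

First, consider a link. One of the two edges it joins is not in $A$, so $a_1a_2\in F_A$ or $b_1b_2\in F_A$. Hence the two marked rungs of the link lie on the same cycle of $F_A$.

Next, let $e=uv\in A$. No other edge incident with $u$ or $v$ belongs to $A$. Therefore $F_A$ contains the two paths obtained from $C_u$ and $C_v$ by deleting the ports of $e$. We claim that these paths lie on the same cycle of $F_A$.

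To see this, follow one rail of $e$ from $C_u$ to $C_v$. Its only edges outside $F_A$ are the edges $a_1a_2$ and $a_3a_4$ of the links on this rail, where $a_1,\ldots,a_4$ again denote the vertices on $Z_e$. As $A$ is admissible, each such link leads to an edge $f\notin A$. Thus $F_A$ contains the path $a_1b_1b_2a_2a_3b_3b_4a_4$. Using this path in place of $a_1a_2a_3a_4$ at every link, we obtain a path of $F_A$ from $C_u$ to $C_v$, as claimed.

Hence the marked corners of $C_u$ and $C_v$ lie on the same cycle of $F_A$. Since $A$ is a perfect matching, this pairs up all marked corners.
\end{proof}

Let $G_2$ be the graph obtained from $H$ by subdividing every unmarked edge of $R$ twice and every marked edge three times. We are ready to prove the first main result.

\begin{proof}[Proof of Theorem~\ref{theo:subcubic}]
The problem clearly belongs to NP. The graph $G_2$ is simple, planar and subcubic, and it is constructed from $\varphi$ in polynomial time.

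A $2$-factor of $G_2$ contains both edges at every vertex of degree $2$. Hence the $2$-factors of $G_2$ are exactly the subdivisions of the $2$-factors $F_A$ of $H$. Since $H$ is bipartite, a cycle of $H$ becomes an odd cycle of $G_2$ if and only if it contains an odd number of marked edges.

If $\varphi$ is satisfiable, then $B$ has an admissible perfect matching $A$ by Lemma~\ref{lem:linked}$(ii)$. By Lemma~\ref{lem:marks}$(ii)$, the subdivision of $F_A$ is an even $2$-factor of $G_2$.

Conversely, suppose that the subdivision of some $F_A$ is an even $2$-factor. Then $A$ is an admissible edge cover by Lemma~\ref{lem:marks}$(i)$, and $\varphi$ is satisfiable by Lemma~\ref{lem:linked}$(iii)$. The statement now follows from Theorem~\ref{theo:SAT}.
\end{proof}

\section{The general case: maximum degree \texorpdfstring{$k+1$}{k+1}}\label{sec:general}

To prove Theorem~\ref{theo:general}, we add $k-2$ copies of a perfect matching $N$ to $G_2$. An arbitrary choice of $N$ could destroy the obstructions found in the previous section. We choose $N$ so that it leaves each cycle given by Lemma~\ref{lem:marks}$(i)$ exactly once.

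Every edge of $R$ has become a path of length $3$ or $4$ in $G_2$. We call the central vertex of such a path of length $4$ a \emph{middle vertex}. The marked edges were introduced in pairs, one pair for each link and one for each edge of $P$. The two middle vertices of such a pair are \emph{partners}. Let $N$ consist of
\begin{itemize}
\item the first and the last edge of every path that replaces an edge of $R$, and
\item one new edge between every two partners.
\end{itemize}
Every vertex of $G_2$ is incident with exactly one edge of $N$. For $k\geq 2$, let $G_k$ be obtained from $G_2$ by adding $k-2$ copies of every edge of $N$.

\begin{lem}\label{lem:Gk}
For every $k\geq 2$, the graph $G_k$ is planar. The vertices of $H$ have degree $k+1$ in $G_k$, and all other vertices have degree $k$. Moreover, $G_k$ has $k$ pairwise disjoint perfect matchings if and only if $\varphi$ is satisfiable.
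\end{lem}

\begin{proof}
The statement on the degrees is immediate. For planarity, we only have to draw the edges between partners. The two partners of a link are joined inside the face $a_1a_2b_2b_1$ of $H$. For $e=uv\in P$, the two marked corners and the rail between them form a path of length $3$ on the boundary of a face of $H$, namely the face at this rail other than the one bounded by $Z_e$. We join the two partners inside this face, close to the path. These paths are pairwise vertex-disjoint because $P$ is a matching, so no crossings arise.

If $\varphi$ is satisfiable, then $G_2$ has two disjoint perfect matchings, as shown in Section~\ref{sec:subcubic}. Together with the $k-2$ added copies of $N$, they give $k$ pairwise disjoint perfect matchings of $G_k$.

Conversely, let $U$ be the union of $k$ pairwise disjoint perfect matchings of $G_k$. Every edge outside the cycles $Z_e$ has an end of degree $k$, and therefore belongs to $U$. Every vertex of $H$ is incident with $k-1$ such edges, and hence with exactly one further edge of $U$. It follows that $U\cap E(Z_e)$ is $K_e^0$ or $K_e^1$ for every $e\in E(B)$. Let $A$ be the set of edges $e$ for which it is $K_e^1$. Then $U$ consists of the subdivision of $F_A$ and the $k-2$ added copies of $N$.

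Suppose that $A$ is not an admissible edge cover. By Lemma~\ref{lem:marks}$(i)$, some cycle of $F_A$ contains exactly one marked edge. Let $X$ be the vertex set of the corresponding cycle of $G_2$. Then $|X|$ is odd, and $X$ contains exactly one middle vertex. The only edges of $U$ that leave $X$ are the $k-2$ edges from this vertex to its partner. On the other hand, each of the $k$ perfect matchings contains an edge of $\partial_{G_k}(X)$, a contradiction. Thus $A$ is an admissible edge cover, and $\varphi$ is satisfiable by Lemma~\ref{lem:linked}$(iii)$.
\end{proof}

We remove parallel edges by a standard vertex replacement, in the spirit of Meredith~\cite{Meredith}. Let $J_3$, $J_4$ and $J_5$ be the graphs of the tetrahedron, the octahedron and the icosahedron. The graph $J_k$ is simple, planar, $k$-regular, of even order and $k$-edge-colorable.

Let $w$ be a vertex of degree $k$ in a plane graph $G$, and let $z\in V(J_k)$. To \emph{expand} $w$, delete $w$ and $z$, and attach the $k$ edges formerly incident with $w$ to the $k$ neighbors of $z$, one to each, respecting the cyclic orders. The resulting graph is planar, all new vertices have degree $k$, and no other degree changes.

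\begin{lem}\label{lem:expand}
Let $k\in\{3,4,5\}$, and let $G'$ be obtained from $G$ by expanding a vertex $w$ of degree $k$. Then $G'$ has $k$ pairwise disjoint perfect matchings if and only if $G$ does.
\end{lem}

\begin{proof}
Let $Y=V(J_k)\setminus\{z\}$. Since $|Y|$ is odd and $|\partial_{G'}(Y)|=k$, each of $k$ pairwise disjoint perfect matchings of $G'$ contains exactly one edge of $\partial_{G'}(Y)$. Contracting $Y$ gives $k$ pairwise disjoint perfect matchings of $G$.

Conversely, view $k$ pairwise disjoint perfect matchings of $G$ as color classes. The $k$ edges at $w$ receive distinct colors. After permuting colors, a $k$-edge-coloring of $J_k$ gives the same colors to the corresponding edges at $z$. The two colorings combine to $k$ pairwise disjoint perfect matchings of $G'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:general}]
The problem belongs to NP, and the first statement follows from Theorem~\ref{theo:SAT} and Lemma~\ref{lem:Gk}. The graph $G_2$ is simple. For $k\in\{3,4,5\}$, expand every vertex of $V(G_k)\setminus V(H)$ once. Any two parallel edges of $G_k$ have such a vertex as a common end, so the resulting planar graph is simple. By Lemmas~\ref{lem:Gk} and~\ref{lem:expand}, it has $k$ pairwise disjoint perfect matchings if and only if $\varphi$ is satisfiable.
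\end{proof}

\section{Regular graphs and triangulations}\label{sec:regular}

As explained in the introduction, our problem reduces to edge-coloring for $r$-regular graphs with $r\in\{k,k+1\}$. We now show that it is hard for every larger $r$. Both proofs in this section attach small graphs by edges that lie in no perfect matching.

\begin{theo}\label{theo:regular}
Let $k\geq 2$ and $r\geq k+2$ be integers. It is NP-complete to decide whether a planar $r$-regular graph has $k$ pairwise disjoint perfect matchings.
\end{theo}

\begin{proof}
Let $W$ be the graph on four vertices $s,a,b,c$ with $r-2$ edges between $s$ and $a$, the two edges $ab$ and $ac$, and $r-1$ edges between $b$ and $c$. To \emph{attach} $W$ to two vertices $x$ and $y$, possibly equal, add a new copy of $W$ and two edges $sx$ and $sy$. All four new vertices then have degree $r$.

The set $\{a,b,c\}$ is odd and $s$ is its only neighbor, so every perfect matching matches $s$ to $a$. Hence no perfect matching contains $sx$ or $sy$. Furthermore, $W$ has $r-2\geq k$ pairwise disjoint perfect matchings. Thus attaching $W$ does not affect the existence of $k$ pairwise disjoint perfect matchings.

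Start with $G_k$. For every vertex $x$ of degree $k$, attach $W$ to $x$ and $x$. For every edge $xy$ of the perfect matching $\bigcup_e K_e^0$ of $H$, attach $W$ to $x$ and $y$. Now all vertices of $G_k$ have degree $k+2$. Finally, for every edge $xy$ of $N$, attach $r-k-2$ copies of $W$ to $x$ and $y$.

The resulting graph is $r$-regular. It is planar, since every copy of $W$ can be drawn close to a vertex or an edge in the plane drawing of $G_2\cup N$ from the proof of Lemma~\ref{lem:Gk}. The statement follows from that lemma and Theorem~\ref{theo:SAT}.
\end{proof}

Combining Theorems~\ref{theo:general} and~\ref{theo:regular} with the proof of Conjecture~\ref{con:Seymour} in~\cite{PlanarSeymour}, we obtain a complete classification by degrees. The NP-completeness statements do not depend on~\cite{PlanarSeymour}.

\begin{cor}\label{cor:dichotomy}
Let $k\geq 2$, and consider the problem of deciding whether a planar graph has $k$ pairwise disjoint perfect matchings.
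\begin{itemize}
\item[$(i)$] For graphs of maximum degree at most $\Delta$, it is solvable in polynomial time if $\Delta\leq k$, and NP-complete if $\Delta\geq k+1$.
\item[$(ii)$] For $r$-regular graphs, it is solvable in polynomial time if $r\leq k+1$, and NP-complete if $r\geq k+2$.
\end{itemize}
\end{cor}

We turn to connectivity. Tutte~\cite{Tutte} proved that every $4$-connected planar graph is Hamiltonian. Hence such a graph has two disjoint perfect matchings if and only if its order is even. Simple planar triangulations on at least four vertices are $3$-connected, so the next theorem shows that $3$-connectivity does not help.

\begin{theo}\label{theo:triangulations}
It is NP-complete to decide whether a simple planar triangulation has two disjoint perfect matchings.
\end{theo}

\begin{proof}
Take a triangle $s_1s_2s_3$, insert a vertex $s_4$ of degree $3$ into it, and insert a vertex $s_5$ of degree $3$ into the face $s_1s_2s_4$. Then insert a vertex $t_{hij}$ of degree $3$ into each of the five inner faces $s_hs_is_j$. The resulting triangulation $T$ has outer face $s_1s_2s_3$ and contains the Hamiltonian cycle
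\[
s_3\,t_{134}\,s_1\,t_{125}\,s_2\,t_{245}\,s_5\,t_{145}\,s_4\,t_{234}\,s_3 .
\]
In particular, $T$ has two disjoint perfect matchings.

Suppose that a graph $G'$ is obtained from a graph $G$ by adding disjoint copies of $T$ and some further edges. Suppose also that each further edge is incident with a vertex $s_i$ of some copy, and with no vertex $t_{hij}$. In every perfect matching of $G'$, the five vertices $t_{hij}$ of a copy are matched to the five vertices $s_i$ of that copy, so none of the further edges is used. Hence $G'$ has two disjoint perfect matchings if and only if $G$ does. By Theorem~\ref{theo:subcubic}, it suffices to construct a simple triangulation $G'$ of this form from any simple planar graph $G$ on at least three vertices.

First extend $G$ to a simple triangulation on the same vertex set. Replace every added edge $xy$ by a copy of $T$ and the edges $xs_1$ and $s_2y$. This gives a simple $2$-connected plane graph in which every face incident with a vertex $t_{hij}$ is a triangle. Now consider a face bounded by a cycle $v_1\ldots v_mv_1$ with $m\geq 4$. Place a new copy of $T$ in it, and join $s_1$ to $v_1,v_2$, join $s_2$ to $v_2,v_3$, and join $s_3$ to $v_3,\ldots,v_m,v_1$. Doing so in every such face gives the required triangulation.
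\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

We have shown that the good behavior of disjoint perfect matchings in planar $k$-regular and $(k+1)$-regular graphs disappears as soon as both degrees are allowed. In particular, this answers Question~\ref{ques:main}.

Two optimization problems inherit the hardness. A graph of order $n$ has a $k$-edge-colorable subgraph with $kn/2$ edges if and only if it has $k$ pairwise disjoint perfect matchings. Hence, for every $k\geq 2$, finding a largest $k$-edge-colorable subgraph is NP-hard in planar graphs of maximum degree $k+1$. Likewise, two perfect matchings are disjoint if and only if their symmetric difference has $n$ edges. So the problem of finding two perfect matchings with largest symmetric difference, studied in~\cite{Diverse}, is NP-hard in simple planar subcubic graphs.

Theorem~\ref{theo:subcubic} shows that it is NP-hard to approximate the maximum number of pairwise disjoint perfect matchings of a planar graph within a factor smaller than $2$. Our construction gives no larger gap.

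\begin{prob}
Is there a polynomial-time algorithm that approximates the maximum number of pairwise disjoint perfect matchings within a constant factor, in planar graphs with parallel edges?
\end{prob}

Finally, Theorem~\ref{theo:triangulations} and Tutte's theorem determine the role of connectivity for $k=2$. Our methods do not do so for larger $k$.

\begin{prob}
Determine the complexity of deciding whether a simple $4$-connected planar graph has three pairwise disjoint perfect matchings.
\end{prob}

\end{document}
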